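# Half of a Linear Program: A Short Proof of the Truthful 2-Approximation for Cascade Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Gao and Cai, and independently Liu et al., proved that cascade auctions with arbitrary pair-specific click-through rates admit a polynomial-time, truthful-in-expectation 2-approximation. Both proofs turn welfare into a ratio, show that the ratio can be maximized exactly over matchings, and compare its maximum with the optimum. We give a proof with no ratio. We solve the obvious linear relaxation and deliver exactly half of its solution by displaying a random suffix of a random matching. The rounding is verified by a one-line recurrence.

## 1. The theorem

There are $n$ advertisers, $m$ positions, a set $E\subseteq[n]\times[m]$ of allowed pairs, and an integer cap $K\ge 0$. Each edge $e=(i,j)\in E$ has a public click-through rate $p_e\in[0,1]$. Advertiser $i$ has a private value $v_i\ge0$ per click and submits a bid $b_i\ge0$. For $e=(i,j)$ we write $v_e=v_i$ and $b_e=b_i$. Running times refer to rational inputs.

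A matching in $E$ is *feasible* if it has at most $K$ edges. A *display* is a feasible matching, possibly empty, listed in some order. The user reads the list in order. On reaching $e$, she clicks it and leaves with probability $p_e$, and otherwise continues.

The *welfare* of a display is $\sum_i v_i\Pr[i\text{ is clicked}]$. Its maximum over all displays, in all orders, is $\mathrm{OPT}(v)$.

A mechanism maps bids to a lottery over displays and to expected payments $T_i(b)$. If $q_i(b)$ is the resulting probability that $i$ is clicked, then $i$ has expected utility $v_iq_i(b)-T_i(b)$.

**Theorem** ([2, 3]). *For arbitrary $E$, $p$ and $K$ there is a mechanism with the following properties.*

1. *Approximation: $\sum_i v_iq_i(v)\ge\frac12\mathrm{OPT}(v)$.*
2. *Monotonicity: $q_i(b)$ is nondecreasing in $b_i$.*
3. *Incentives: for every $b_{-i}$, the bid $b_i=v_i$ maximizes $i$'s expected utility. Moreover $0\le T_i(b)\le b_iq_i(b)$.*
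4. *Computation: the lottery, $q(b)$ and $T(b)$ are computable in deterministic polynomial time. A display can be sampled exactly from fair bits in expected polynomial time.*

This is the main theorem of [2]. Its formal version there is phrased for one particular algorithm, which samples with at most $K$ Bernoulli draws. We use a different mechanism, which samples with one draw from an explicit list. Appendix B, which the Theorem does not need, proves the statement for that particular algorithm as well.

## 2. Previous proofs and what is new

Balseiro et al. [1] introduced the model. They gave a $4/(1-\varepsilon)$-approximation that is not known to be monotone and a monotone $O(\log m)$-approximation, and they asked for a monotone constant factor. Jiang, Gao and Cai [2] and Liu, Liang, Zhang, He and Qian [3] answered the question independently. Liu et al. also handle a prescribed order of positions, show that 2 is optimal under that restriction, and obtain the factor $2-(1-\delta)^{K-1}$ when all $p_e\le\delta<1$.

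The simplest previous proof I know is the one for the "basic mechanism" of [3, Section 3]. Besides the standard Vickrey–Clarke–Groves (VCG) argument, it has five steps.

1. Ads of a matching $M$ are deleted independently, with probabilities tuned so that the welfare is the ratio $\sum_{e\in M}v_ep_e\big/\big(1+\sum_{e\in M}p_e\big)$.
2. A threshold comparison, credited to Gallego and Berbeglia, shows that the best ratio is at least $\mathrm{OPT}/2$.
3. A reweighting argument shows that fractional matchings have no better ratio than integral ones.
4. The Charnes–Cooper transformation turns the fractional problem into a linear program.
5. A weighted matching problem, built from the optimal ratio, recovers an integral optimizer.

The proof in [2] has the same five steps. It also designates a last ad, repeats steps 3–5 for each choice of that ad, and uses a random-prefix decomposition in step 2.

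**What is new.** The contribution is the Halving Lemma below and the proof it gives. The lemma says that for *every* point $x$ of the linear relaxation, an explicit lottery makes the user reach each edge $e$ with probability exactly $x_e/2$. It takes the place of step 1 and is about as short. Steps 3–5 disappear, because the objective is already linear and a fractional optimum is as good as an integral one. Step 2 reduces to the observation that the user clicks at most once.

**What is borrowed.** Implementing a scaled LP optimum exactly and charging scaled VCG payments is the template of Lavi and Swamy [4]. They find their lottery with the ellipsoid method and an approximation algorithm, whereas ours is a formula in terms of a Birkhoff decomposition.

The relaxation is the ex-ante relaxation from prophet inequalities. For independent elements, achieving half of it is well known [5, 6]. Here the matching correlates the elements (see Remark 1). That the relaxation bounds $\mathrm{OPT}$ is implicit in the prefix lemma of [2]. Using a random start to keep a process stationary is similar in spirit to the "simulate-then-replace" schemes of [7].

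**Tools.** We use two textbook facts. Let

$$
Q=\Big\{x\in\mathbb R_{\ge0}^E:\ \sum_j x_{ij}\le1\ \ \forall i,\quad \sum_i x_{ij}\le1\ \ \forall j,\quad \sum_e x_e\le K\Big\}.
$$

* **Linear programming** [8]. An exact optimal solution of a feasible, bounded rational LP can be found in deterministic polynomial time.
* **Birkhoff decomposition** [9, 10]. Every $x\in Q$ is a convex combination $\sum_M\lambda_M\mathbf 1_M$ of incidence vectors of feasible matchings. For rational $x$, such a combination can be listed in deterministic polynomial time.

Both earlier proofs also use linear programming and the integrality of $Q$, together with a weighted matching algorithm. Appendix A recalls the proof of the second fact.

## 3. The proof

Consider the linear program

$$
L(b)=\max_{x\in X}\ \sum_e b_ep_ex_e,
\qquad
X=\Big\{x\in Q:\ \sum_e p_ex_e\le1\Big\}.
$$

Think of $x_e$ as the probability that $e$ is displayed and the user reaches it. Then $p_ex_e$ is the probability that she clicks it.

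**Halving Lemma.** *For every $x\in X$ there is a lottery over displays under which the user reaches each edge $e$ with probability exactly $x_e/2$.*

*Proof.* Write $x=\sum_M\lambda_M\mathbf 1_M$ and list each $M$ in any order. Toss a fair coin.

* **Heads:** draw $M$ with probability $\lambda_M$, and display all of $M$.
* **Tails:** draw a pair $(M,e)$ with $e\in M$ with probability $\lambda_Mp_e$, and display the part of $M$ strictly after $e$. These probabilities sum to $\sum_ep_ex_e\le1$. With the remaining probability, display nothing.

Fix $M=(e_1,\dots,e_\ell)$. Let $R_k$ be the probability that $M$ is the matching drawn and the user reaches $e_k$. Then $R_1=\lambda_M/2$. The user reaches $e_{k+1}$ either by passing $e_k$ without clicking or because the display starts at $e_{k+1}$. Hence

$$
R_{k+1}=(1-p_{e_k})\,R_k+p_{e_k}\,\frac{\lambda_M}{2}.
$$

So $R_k=\lambda_M/2$ for every $k$. Summing over the matchings that contain $e$ gives $x_e/2$. ∎

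In words, tails puts back just after each ad exactly the probability that clicks on that ad take away.

**The mechanism.** Given bids $b$, compute an optimal solution $x$ of the LP and run the lottery of the lemma. Advertiser $i$ is then clicked with probability

$$
q_i(b)=\tfrac12\sum_jp_{ij}x_{ij}.
$$

Put $\Phi=L/2$ and charge

$$
T_i(b)=\Phi(0,b_{-i})-\sum_{h\ne i}b_hq_h(b).\tag{1}
$$

**Proof of the Theorem.** The set $X$ does not depend on the bids. So for all bid vectors $b$ and $w$,

$$
w\cdot q(b)\ \le\ \Phi(w)\ =\ w\cdot q(w).\tag{2}
$$

*Approximation.* Take an optimal display, with matching $M$, and let $y_e$ be the probability that the user reaches $e$. Since $0\le y\le\mathbf 1_M$, we have $y\in Q$. Since she clicks at most once, $\sum_ep_ey_e\le1$. Thus $y\in X$, and

$$
\mathrm{OPT}(v)=\sum_ev_ep_ey_e\le L(v)=2\,v\cdot q(v).
$$

*Monotonicity.* By (2), $b\cdot q(b')\le b\cdot q(b)$ and $b'\cdot q(b)\le b'\cdot q(b')$. If $b$ and $b'$ differ only in coordinate $i$, adding these gives $(b_i'-b_i)\big(q_i(b')-q_i(b)\big)\ge0$.

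*Incentives.* By (1), the expected utility of $i$ is $(v_i,b_{-i})\cdot q(b)-\Phi(0,b_{-i})$. By (2), it is maximized at $b_i=v_i$. Taking $w=(0,b_{-i})$ in (2) gives $T_i(b)\ge0$. Finally, $b_iq_i(b)-T_i(b)=\Phi(b)-\Phi(0,b_{-i})\ge0$, because $\Phi$ is nondecreasing.

*Computation.* The mechanism solves $n+1$ linear programs and performs one Birkhoff decomposition. This gives an explicit list of polynomially many displays, whose probabilities have a common denominator $D$ of polynomial bit length. To sample, draw a uniform integer in $[0,D)$ by rejection from $\lceil\log_2D\rceil$ fair bits. This takes at most two trials in expectation. ∎

## 4. Remarks

**1. Why tails is needed.** It is not enough to draw $M$ with probability $\lambda_M$ and then delete ads, because the bound $\sum_{e\in M}p_e\le1$ holds only on average. Suppose $M$ has $K$ edges with $p_e=1$, and $\lambda_M=1/K$, $\lambda_\emptyset=1-1/K$. Any deletion rule then yields at most $1/K$ expected clicks, while the target is $1/2$. The tails branch draws heavy matchings more often. The probability it spends on $M$ is linear in $\sum_{e\in M}p_e$, so a bound on the average suffices.

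**2. Fixed order and per-click billing.** The lemma allows any order within each matching. The proof therefore also gives the factor 2 of [3] for a prescribed order of positions, measured against the freely ordered optimum. As in [2, 3], one may charge $T_i/q_i\le b_i$ per click, and nothing if $q_i=0$. A truthful advertiser then has nonnegative utility in every realization.

**3. What is given up.** The worst-case guarantee is unchanged, but our welfare is always exactly $L(v)/2$. The ratio mechanisms obtain at least this much on every instance (see (3) below) and can obtain more. We do not reprove the refined factor $2-(1-\delta)^{K-1}$ of [3].

## Appendix A. Birkhoff decomposition with a cap

This argument is classical and is included for completeness.

View $x\in Q$ as an $n\times m$ matrix with zeros outside $E$. Let $s$ be its total and let $k=\lceil s\rceil$, so that $k\le\min(K,n,m)$. Add one row and one column, zero except for their common entry $k-s$. The resulting matrix $Y$ has total $k$, and its row and column sums are at most 1.

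The amounts by which the rows of $Y$ fall short of 1 add up to $n+1-k$. Append $n+1-k$ columns and spread each row's shortfall equally over them. Likewise append $m+1-k$ rows for the column shortfalls, with zeros where appended rows meet appended columns. The result is doubly stochastic, of order $N=n+m+2-k$.

By Hall's theorem, the support of a nonzero nonnegative square matrix with all row and column sums equal contains a permutation. Find one, subtract it with the largest coefficient that keeps the matrix nonnegative, and repeat. Each round creates a new zero, so there are at most $N^2$ rounds. A common denominator of the initial entries remains one throughout, and the coefficients sum to 1.

Each permutation used matches all $n+1-k$ appended columns to rows of $Y$, so it has exactly $k$ entries inside $Y$. Its restriction to the original $n\times m$ block is therefore a feasible matching. Restricting the whole combination gives the decomposition of $x$. ∎

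## Appendix B. The particular algorithm of Jiang, Gao and Cai

For a feasible matching $M$ and an edge $d\in M$, put

$$
G(M,d)=\frac{\sum_{e\in M}b_ep_e}{1+\sum_{e\in M\setminus\{d\}}p_e}.
$$

Let $\Psi(b)$ be the maximum of $G$, or 0 if there is no such pair. Algorithm 1 of [2] displays nothing if $\Psi(b)=0$. Otherwise it lists a maximizer as $e_1,\dots,e_\ell$ with $e_\ell=d$. It keeps $e_k$ independently with probability $1/Z_k$, where $Z_k=1+\sum_{k\le h<\ell}p_{e_h}$. This takes at most $K$ Bernoulli draws with rational parameters of polynomial bit length. Its payments are (1) with $\Psi$ in place of $\Phi$.

*Monotonicity and incentives.* For $h<\ell$ we have $1-p_{e_h}/Z_h=Z_{h+1}/Z_h$. Telescoping as in [3], the edge $e_k$ is clicked with probability $(Z_k/Z_1)(p_{e_k}/Z_k)=p_{e_k}/Z_1$. So each pair $(M,d)$ has a bid-independent click vector, whose inner product with $b$ is $G(M,d)$. Hence (2) holds with $\Psi$ in place of $\Phi$. Since $\Psi$ is nondecreasing, properties 2 and 3 follow as in Section 3.

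*Approximation.* Every feasible $M$ satisfies $\sum_{e\in M}b_ep_e\le\Psi(b)\big(1+\sum_{e\in M}p_e\big)$. Averaging over a decomposition of an LP optimum $x$ gives

$$
\mathrm{OPT}(b)\le L(b)\le\Psi(b)\Big(1+\sum_ep_ex_e\Big)\le2\Psi(b).\tag{3}
$$

The same line applies to the best ratio of [3].

*Computation.* Assume that some pair $(M,d)$ exists. For rational $t$, the inequality $G(M,d)\ge t$ is equivalent to

$$
\sum_{e\in M\setminus\{d\}}(b_e-t)p_e\ \ge\ t-b_dp_d .
$$

For each $d$, maximize the left side over matchings of at most $K-1$ edges that avoid the endpoints of $d$. To do so, solve the LP over the corresponding polytope $Q$ and take the best matching in a decomposition of the solution. In polynomial time, this finds a pair with $G\ge t$ or shows that none exists.

Let $C$ be the product of the denominators of all $p_e$ and $b_ep_e$. Every value of $G$ lies in $[0,\max_ib_i]$ and has denominator at most $CK$. Distinct values therefore differ by at least $(CK)^{-2}$.

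Starting from this interval and any pair, bisect while keeping an interval $[\alpha,\beta]$ and a pair with $\alpha\le G(M,d)\le\Psi(b)\le\beta$. After polynomially many steps $\beta-\alpha<(CK)^{-2}$, and the stored pair is optimal. The payments need at most $n$ further runs. ∎
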